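\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Bz}{\tilde L^2_v(B^{3/2}_x)}

\title{A short proof of global well-posedness in the critical Besov space
for the non-cutoff Boltzmann equation}
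\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morimoto and Sakamoto proved global existence, uniqueness and non-negativity
for the Boltzmann equation without angular cutoff, for small perturbations of
a Maxwellian in a critical Chemin-Lerner space. We give a short proof of their
theorem, for the same kernels and with the same estimate. One bilinear
inequality covers hard and soft potentials together. The macroscopic
dissipation is read off from the Fourier transform in space and time. The
solution is then the fixed point of a contraction on the whole time axis, so
that neither a local theory nor commutator estimates for the collision
operator are needed. Uniqueness and non-negativity follow from a single
Gronwall inequality.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the Boltzmann equation in the whole
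space,
\begin{equation}\label{eq:B}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad f|_{t=0}=f_0 ,
\end{equation}
whose unknown is the density $f(x,v,t)$ of a gas at
$(x,v)\in\RR^3\times\RR^3$ and $t\ge0$. Morimoto and Sakamoto \cite{MS} solved
it globally in time, without angular cutoff, for data close to a Maxwellian in
a space with the critical spatial regularity $B^{3/2}_{2,1}$. Our purpose is
to give a much shorter proof of their theorem.

The collision operator is
\[
Q(f,g)(v)=\int_{\RR^3}\int_{\mathbb S^2}B\,(f'_*g'-f_*g)\,d\sigma dv_* ,
\]
where primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
As in \cite{MS}, the kernel is $B=|v-v_*|^\gamma b_0(\cos\theta)\ge0$ with
$\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$. It is symmetrized so as to be
supported in $0\le\theta\le\pi/2$, and its angular singularity is
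\[
b_0(\cos\theta)\sim K\theta^{-2-\nu}\quad(\theta\downarrow0),\qquad K>0 .
\]

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $m=\mu^{1/2}$. The substitution
$f=\mu+mg$ turns \eqref{eq:B} into
\begin{equation}\label{eq:g}
\partial_tg+v\cdot\nabla_xg+\cL g=\Gamma(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
with
\[
\Gamma(g,h)=m^{-1}Q(mg,mh),\qquad \cL g=-\Gamma(m,g)-\Gamma(g,m).
\]
The operator $\cL$ is symmetric and non-negative. Its kernel is spanned by
$m$, $v_im$ and $|v|^2m$, and $\Gamma(g,g)$ is orthogonal to this kernel by
the conservation laws. We write the $L^2_v$-orthogonal projection onto
$\ker\cL$ as
\[
\bP g=(a+v\cdot b+|v|^2c)\,m .
\]
The energy and the dissipation, whose norms are defined in Section
\ref{S2}, are
\[
\cE_T(g)=\|g\|_{\tilde L^\infty_T\Bz},\qquad
\cD_T(g)=\|\nabla_x(a,b,c)\|_{\tilde L^2_T(B^{1/2}_x)}
+\|(\bI-\bP)g\|_{\mathcal T^{3/2}_{T,2,2}} .
\]
We prove the following result, which is Theorem 1.1 of \cite{MS}.

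\begin{thm}\label{main}
Let $0<\nu<2$ and $\gamma>\max\{-3,-3/2-\nu\}$. There exist
$\varepsilon_0,C>0$ with the following property. Whenever
$\|g_0\|_{\Bz}\le\varepsilon_0$, problem \eqref{eq:g} has a unique global
solution $g$, and
\begin{equation}\label{eq:main}
\cE_T(g)+\cD_T(g)\le C\|g_0\|_{\Bz}\qquad\text{for all }T>0 .
\end{equation}
If $\mu+mg_0\ge0$, then $\mu+mg(t)\ge0$ for all $t\ge0$.
\end{thm}

Uniqueness holds on every interval $[0,T]$ in the class of Definition
\ref{def:sol}. This class contains all functions, small or not, for which
$\cE_T+\cD_T$ is finite.

We use no lemma proved in \cite{MS}. The only estimates on the collision
operator that we quote are the standard ones of Alexandre, Morimoto, Ukai, Xu
and Yang \cite{AMUXY2,AMUXY3}, stated in Lemma \ref{known}. They involve the
velocity variable alone, and they are also the starting point of \cite{MS}.
From there the proof is simplified in four places. (Statements of \cite{MS}
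are numbered as in the arXiv version.)

\begin{enumerate}
\item \emph{The nonlinear term.} We always measure the first argument of
$\Gamma$ by the energy and the second by the dissipation. Lemma
\ref{bilinear} then replaces the three paraproduct estimates of
\cite[Lemma 3.1]{MS}, as well as \cite[Lemmas 4.1, 4.2]{MS}. The sign of
$\gamma+\nu$ plays no role, and the weighted bound \cite[Lemma 7.1]{MS},
devised for soft potentials, is not needed.

\item \emph{The macroscopic part.} Multiplication by the symbol
$\tau+v\cdot\xi$ of the transport operator is injective on $\ker\cL$ when
$(\tau,\xi)\ne0$. This fact and Plancherel's theorem give the macroscopic
dissipation (Lemma \ref{macro}), without the fluid-type system and the
interaction functionals of \cite[Lemma 4.4]{MS}.

\item \emph{The construction.} The only equation we solve is linear, with
coefficients independent of $(x,t)$. It commutes with the dyadic blocks, and
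its weak solution has finite dissipation from the start. This removes the
local theory, the continuation argument, and the commutator estimates of
\cite[Sections 5.2 and 7.3--7.6]{MS}.

\item \emph{Non-negativity.} We compare the solution with its own positive
part, using the inequality that proves uniqueness. No sign-preserving
iteration and no weight in $(x,v)$ are required.
\end{enumerate}

Let us place the argument among earlier works. For cutoff kernels, global
solutions near equilibrium go back to Ukai \cite{U}, and the energy method to
Guo \cite{G} and Liu, Yang and Yu \cite{LYY}. Duan, Liu and Xu \cite{DLX}
brought the spaces of Chemin and Lerner \cite{CL} into that theory. Without
cutoff, the Sobolev theory is due to Gressman and Strain \cite{GS} on the
torus and to Alexandre et al.\ \cite{AMUXY2,AMUXYII} in the whole space. After
\cite{MS}, Duan, Liu, Sakamoto and Strain \cite{DLSS} worked in the Wiener
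algebra on the torus. Duan, Sakamoto and Ueda \cite{DSU} treated the whole
space for data whose Fourier transform in $x$ is small in $L^1\cap L^p$,
$p>3/2$. See also \cite{CNY} for a different notion of criticality and
\cite{DS} for the uniqueness of large solutions.

The work closest to ours in method is that of Cao and Carrapatoso \cite{CC}.
They construct global solutions by a contraction, based on a linear estimate
with a microscopic source in the dual of the dissipation space, and Section
\ref{S5} follows this scheme. They work in the spaces of \cite{DSU}, assume
$\gamma+\nu>-1$, and use a hypocoercivity estimate for the linearized
operator. For $p=2$ their class of data contains $\Bz$, but their theorem
states neither \eqref{eq:main} nor non-negativity.

Several other tools are borrowed. Testing the equation against polynomials of
degree at most three underlies the methods of Kawashima \cite{K} and Guo
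\cite{G}. The Fourier transform in $(x,t)$ is familiar from averaging lemmas
\cite{GLPS}, and space-time estimates of the macroscopic part are the basis of
the approach to hypocoercivity in \cite{AAMN}. Lemma \ref{macro} combines
these ideas. The duality argument in Lemma \ref{linear} is J.-L.~Lions'
method, a version of which appears in \cite[Lemma 5.1]{MS}. Testing with the
negative part is Stampacchia's device. It is applied to approximate solutions
in \cite{AMUXYq,MS}, and in \cite{OW} for the Landau equation.

Section \ref{S2} fixes the spaces and the notion of solution. Sections
\ref{S3} and \ref{S4} contain the nonlinear and the linear estimate. Existence
and uniqueness are proved in Section \ref{S5}, and non-negativity in Section
\ref{S6}. Two approximation lemmas are proved in the Appendix.

\section{Preliminaries}\label{S2}

From now on $\gamma$ and $\nu$ are as in Theorem \ref{main}. Constants
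implicit in $\lesssim$ and $\sim$ never depend on $T$ or on a dyadic index.
The brackets $(\cdot,\cdot)_v$ and $(\cdot,\cdot)_{x,v}$ denote the $L^2$
inner products and the duality pairings that extend them. We write $L^p_TY$
for $L^p(0,T;Y)$. Recall that the measure $B\,d\sigma dv_*dv$ is invariant
under the exchanges
\begin{equation}\label{eq:sym}
(v,v_*)\leftrightarrow(v',v'_*)\qquad\text{and}\qquad
(v,v')\leftrightarrow(v_*,v'_*).
\end{equation}

\begin{defi}
The triple norm of \cite{AMUXY2} is given by $\tn g^2=J_1(g)+J_2(g)$, where
\[
J_1(g)=\iiint B\,\mu_*(g'-g)^2\,d\sigma dv_*dv,\qquad
J_2(g)=\iiint B\,g_*^2(m'-m)^2\,d\sigma dv_*dv .
\]
We let $X$ be the space of measurable functions of $v$ with $\tn g<\infty$,
and we put $V=X\cap L^2_v$.
\end{defi}

\begin{lem}[\cite{AMUXY2,AMUXY3}]\label{known}
There are $\lambda_0,C_0>0$ such that, for $f,g,h\in\cS(\RR^3_v)$,
\begin{gather}
J_2(g)\sim\|\la v\ra^{(\gamma+\nu)/2}g\|_{L^2_v}^2,\qquad
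\tn g\lesssim\|\la v\ra^{(\gamma+\nu)/2}g\|_{H^{\nu/2}_v},\label{eq:norm}\\
2\lambda_0\tn{(\bI-\bP)g}^2\le(\cL g,g)_v\lesssim\tn g^2,\label{eq:coer}\\
|(\Gamma(f,g),h)_v|\le C_0\|f\|_{L^2_v}\tn g\,\tn h .\label{eq:tri}
\end{gather}
\end{lem}

Here \eqref{eq:norm} is \cite[Lemmas 2.6, 2.8 and Proposition 2.2]{AMUXY2},
\eqref{eq:coer} is \cite[Proposition 2.1]{AMUXY2}, and \eqref{eq:tri} is
\cite[Theorem 1.2]{AMUXY3}.

Since $J_2$ is the square of a weighted $L^2$ norm, the first relation in
\eqref{eq:norm} holds for every measurable $g$. By Fatou's lemma, $X$ and $V$
are therefore Hilbert spaces. Moreover $\cS\subset X\subset\cS'$ continuously,
so $\bP$ is bounded on $X$.

Fix smooth radial functions $\chi,\phi:\RR^3\to[0,1]$, supported in
$\{|\xi|\le4/3\}$ and $\{3/4\le|\xi|\le8/3\}$ respectively, with
$\chi+\sum_{q\ge0}\phi(2^{-q}\cdot)=1$; see \cite{BCD}. The next lemma is
proved in Section \ref{A1}.

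\begin{lem}\label{density}
The operators $g\mapsto\chi(v/n)g$, $n\ge1$, are uniformly bounded on $X$ and
on $V$, and they converge strongly to the identity. The space
$C_c^\infty(\RR^3)$ is dense in $X$ and in $V$.
\end{lem}

It follows that $\Gamma:L^2_v\times X\to X^*$ and $\cL:X\to X^*$ are defined
by continuity; for $\cL$, apply the Cauchy-Schwarz inequality to its quadratic
form. Inequalities \eqref{eq:coer} and \eqref{eq:tri} persist, and so do the
algebraic properties of $\cL$ and $\Gamma$ recalled in the introduction, for
arguments in $V$. Since $\tn{\bP g}\lesssim\|g\|_{L^2_v}$, we also have
\begin{equation}\label{eq:garding}
(\cL g,g)_v\ge\lambda_0\tn g^2-C\|g\|_{L^2_v}^2\qquad(g\in V).
\end{equation}
For functions of $(x,v)$ we use the Hilbert spaces
\[
\cH=L^2(\RR^6),\qquad \cX=L^2(\RR^3_x;X),\qquad \cV=\cH\cap\cX .
\]
Thus $\cV\subset\cH\subset\cV^*$ densely, and
$\cX^*=L^2(\RR^3_x;X^*)\subset\cV^*$.

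\begin{defi}
Let $\Delta_{-1}=\chi(D_x)$ and $\Delta_q=\phi(2^{-q}D_x)$ for $q\ge0$. For
$0<T\le\infty$, with all sums taken over $q\ge-1$, we set
\begin{align*}
\|g_0\|_{\Bz}&=\sum2^{3q/2}\|\Delta_qg_0\|_{\cH},\qquad\qquad
\cE_T(g)=\sum2^{3q/2}\|\Delta_qg\|_{L^\infty_T\cH},\\
\cD_T(g)&=\sum2^{q/2}\|\Delta_q\nabla_x(a,b,c)\|_{L^2_TL^2_x}
+\sum2^{3q/2}\|\Delta_q(\bI-\bP)g\|_{L^2_T\cX}.
\end{align*}
Source terms are measured by
$\cN_T(F)=\sum2^{3q/2}\|\Delta_qF\|_{L^2_T\cX^*}$.
\end{defi}

The first three quantities are those of \cite{MS}, written out.

\begin{defi}\label{def:sol}
Let $T<\infty$, $g_0\in\cH$ and $G\in L^2_T\cV^*$. A test function is a
$\psi\in C^\infty([0,T];\cS(\RR^6))$ with $\psi(T)=0$. We say that
$g\in L^2_T\cV$ solves
\begin{equation}\label{eq:transport}
\partial_tg+v\cdot\nabla_xg=G,\qquad g|_{t=0}=g_0
\end{equation}
if, for all test functions,
\[
-\int_0^T(g,\partial_t\psi+v\cdot\nabla_x\psi)_{x,v}\,dt
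=(g_0,\psi(0))_{x,v}+\int_0^T(G,\psi)_{x,v}\,dt .
\]
A solution of \eqref{eq:g} on $[0,T]$ is an element $g$ of
\[
\cU_T=L^\infty_T\cH\cap L^2_T\cX\cap L^2_TL^\infty_xX
\]
that solves \eqref{eq:transport} with $G=\Gamma(g,g)-\cL g$. A global solution
is a solution on every $[0,T]$.
\end{defi}

For $g\in\cU_T$ this $G$ lies in $L^2_T\cX^*$ by \eqref{eq:tri}. All our
energy estimates are justified by the following chain rule, proved in Section
\ref{A2}.

\begin{lem}\label{chain}
Let $g\in L^2_T\cV$ solve \eqref{eq:transport}, and let $M$ be either of the
maps $Mg=g$ and $Mg=\min\{m+g,0\}$. Then $g\in C([0,T];\cH)$, $g(0)=g_0$,
$Mg\in L^2_T\cV$, and
\begin{equation}\label{eq:chain}
\|Mg(t)\|_\cH^2=\|Mg_0\|_\cH^2+2\int_0^t(G,Mg)_{x,v}\,ds
\qquad(0\le t\le T).
\end{equation}
\end{lem}

\section{A Chemin-Lerner type estimate of the nonlinear term}\label{S3}

Let $u(x)$ take values in a Hilbert space $Y$ and have its Fourier transform
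supported in $\{|\xi|\le R\}$. The Cauchy-Schwarz inequality and Plancherel's
theorem give the Bernstein inequalities
\[
\|u\|_{L^\infty_xY}\lesssim\|\hat u\|_{L^1_\xi Y}\lesssim
\min\big\{R^{3/2}\|u\|_{L^2_xY},\ R^{1/2}\|\nabla_xu\|_{L^2_xY}\big\}.
\]
The second bound uses $\int_{|\xi|\le R}|\xi|^{-2}d\xi=4\pi R$, so the support
may contain the origin. Put
\[
e_j(f)=2^{3j/2}\|\Delta_jf\|_{L^\infty_T\cH},\qquad
d_k(g)=2^{k/2}\|\nabla_x\Delta_kg\|_{L^2_T\cX}.
\]
Then $\sum_je_j(f)=\cE_T(f)$, and splitting $g=\bP g+(\bI-\bP)g$ shows that
$\sum_kd_k(g)\lesssim\cD_T(g)$. For all $j,k\ge-1$ the Bernstein inequalities
read
\begin{equation}\label{eq:bern}
\|\Delta_jf\|_{L^\infty_TL^\infty_xL^2_v}\lesssim e_j(f),\qquad
\|\Delta_kg\|_{L^2_TL^\infty_xX}\lesssim d_k(g).
\end{equation}

Let $Z_T$ be the Banach space of all $g\in L^\infty_T\cH$ for which the norm
$\cE_T(g)+\cD_T(g)$ is finite. Summing over the blocks, we obtain for
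$g\in Z_T$
\begin{equation}\label{eq:embed}
\|g\|_{L^\infty_T\cH}+\|g\|_{L^\infty_TL^\infty_xL^2_v}\lesssim\cE_T(g),
\qquad \|g\|_{L^2_TL^\infty_xX}\lesssim\cD_T(g).
\end{equation}
Also $\|g\|_{L^2_T\cX}\lesssim\sqrt T\,\cE_T(g)+\cD_T(g)$, so that
$Z_T\subset\cU_T$ when $T<\infty$.

\begin{lem}\label{bilinear}
For $0<T\le\infty$ and $f,g\in Z_T$,
\[
\cN_T(\Gamma(f,g))\lesssim\cE_T(f)\,\cD_T(g).
\]
\end{lem}

\begin{proof}
The series $f=\sum\Delta_jf$ and $g=\sum\Delta_kg$ converge absolutely in
$L^\infty_T\cH$ and in $L^2_TL^\infty_xX$ respectively. Hence, by
\eqref{eq:tri},
\[
\Gamma(f,g)=\sum_{j,k}\Gamma_{jk}\quad\text{in }L^2_T\cX^*,\qquad
\Gamma_{jk}=\Gamma(\Delta_jf,\Delta_kg).
\]
We apply \eqref{eq:tri} at each $(x,t)$ and put the factor of lower frequency
in $L^\infty_x$, using \eqref{eq:bern}. If $k\le j$, then
\[
\|\Gamma_{jk}\|_{L^2_T\cX^*}\lesssim
\|\Delta_jf\|_{L^\infty_T\cH}\|\Delta_kg\|_{L^2_TL^\infty_xX}
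\lesssim2^{-3j/2}e_j(f)d_k(g).
\]
If $k>j$, then $k\ge0$, so $|\xi|\sim2^k$ on the spectrum of $\Delta_kg$, and
\[
\|\Gamma_{jk}\|_{L^2_T\cX^*}\lesssim
\|\Delta_jf\|_{L^\infty_TL^\infty_xL^2_v}\|\Delta_kg\|_{L^2_T\cX}
\lesssim2^{-3k/2}e_j(f)d_k(g).
\]
Let $n=\max\{j,k\}$. As $\Gamma$ is bilinear and acts only on $v$, the
spectrum of $\Gamma_{jk}$ in $x$ lies in $\{|\xi|\le\frac{16}{3}2^n\}$. Thus
$\Delta_q\Gamma_{jk}=0$ for $q\ge n+3$, and
\[
\cN_T(\Gamma_{jk})\lesssim2^{3n/2}\|\Gamma_{jk}\|_{L^2_T\cX^*}
\lesssim e_j(f)d_k(g).
\]
Summation over $j$ and $k$ completes the proof.
\end{proof}

\section{The linear equation and its a priori estimate}\label{S4}

In this section we study
\begin{equation}\label{eq:lin}
\partial_tg+v\cdot\nabla_xg+\cL g=F,\qquad g|_{t=0}=g_0 .
\end{equation}
We call $F$ \emph{microscopic} if $(F,z)_v=0$ for every $z\in\ker\cL$ and
almost every $(x,t)$.

\begin{lem}\label{linear}
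Let $T<\infty$ and $g_0\in\cH$, and let $F\in L^2_T\cX^*$ be microscopic. Then
\eqref{eq:lin} has a unique solution $g\in L^2_T\cV$, and
\begin{equation}\label{eq:micro}
\sup_{0\le t\le T}\|g(t)\|_\cH+\|(\bI-\bP)g\|_{L^2_T\cX}
\lesssim\|g_0\|_\cH+\|F\|_{L^2_T\cX^*}.
\end{equation}
\end{lem}

\begin{proof}
For a test function $\psi$, put
$A\psi=-\partial_t\psi-v\cdot\nabla_x\psi+\cL\psi$. If $\kappa$ is large, then
\eqref{eq:garding} gives
\begin{align*}
\int_0^Te^{2\kappa t}(A\psi,\psi)_{x,v}\,dt
&=\frac12\|\psi(0)\|_\cH^2
+\int_0^Te^{2\kappa t}\big(\kappa\|\psi\|_\cH^2+(\cL\psi,\psi)_{x,v}\big)dt\\
&\gtrsim\|\psi(0)\|_\cH^2+\|\psi\|_{L^2_T\cV}^2 .
\end{align*}
Hence $\|\psi(0)\|_\cH+\|\psi\|_{L^2_T\cV}\le C_T\|A\psi\|_{L^2_T\cV^*}$, and
\[
A\psi\longmapsto(g_0,\psi(0))_{x,v}+\int_0^T(F,\psi)_{x,v}\,dt
\]
is a well-defined bounded functional on a subspace of the Hilbert space
$L^2_T\cV^*$. It is represented by some $g\in L^2_T\cV$. Since $\cL$ is
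symmetric, this says that $g$ solves \eqref{eq:lin}.

Let $g\in L^2_T\cV$ be any solution and $w=(\bI-\bP)g$. Since
$(F,g)_{x,v}=(F,w)_{x,v}$, Lemma \ref{chain} and \eqref{eq:coer} yield
\[
\|g(t)\|_\cH^2+4\lambda_0\int_0^t\|w\|_\cX^2\,ds
\le\|g_0\|_\cH^2+2\int_0^t\|F\|_{\cX^*}\|w\|_\cX\,ds .
\]
Young's inequality gives \eqref{eq:micro}, and uniqueness follows by
linearity.
\end{proof}

We turn to the macroscopic part.

\begin{lem}\label{macro}
The solution in Lemma \ref{linear} satisfies
\[
\|\la D_x\ra^{-1}\nabla_x\bP g\|_{L^2_T\cH}
\lesssim\|g_0\|_\cH+\|F\|_{L^2_T\cX^*}.
\]
\end{lem}

\begin{proof}
Let $\{\zeta_l\}$ be the finite family of functions $v^\alpha m$ with
$|\alpha|\le3$. For $(\tau,\xi)\in\RR\times\RR^3$ put $r=|\tau|+|\xi|$. Every
$z$ in the complexification of $\ker\cL$ satisfies
\begin{equation}\label{eq:elliptic}
r\,\|z\|_{L^2_v}\lesssim\sum_l\big|\big((\tau+v\cdot\xi)z,\zeta_l\big)_v\big| .
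\end{equation}
Indeed, by homogeneity it suffices to consider the compact set
$r=\|z\|_{L^2_v}=1$. There $(\tau+v\cdot\xi)z/m$ is a product of two non-zero
polynomials, of degrees at most one and two. So $(\tau+v\cdot\xi)z$ is a
non-zero element of the span of the $\zeta_l$. The right-hand side is thus a
positive continuous function on a compact set, and \eqref{eq:elliptic}
follows.

Write $u=\bP g$ and $w=(\bI-\bP)g$, and extend $u$, $w$ and $F$ by zero for
$t\notin[0,T]$. In the sense of distributions on $\RR_t\times\RR^6$,
\[
(\partial_t+v\cdot\nabla_x)u=-(\partial_t+v\cdot\nabla_x)w-\cL w+F
+\delta_{t=0}\,g_0-\delta_{t=T}\,g(T).
\]
Pair this with each $\zeta_l$ and take the Fourier transform in $(t,x)$,
denoted by a hat. We have
\[
\big|\big((\tau+v\cdot\xi)\hat w,\zeta_l\big)_v\big|\lesssim r\,\tn{\hat w},
\qquad |(\cL\hat w,\zeta_l)_v|\lesssim\tn{\hat w}.
\]
Hence \eqref{eq:elliptic}, with $z=\hat u(\tau,\xi)$, gives almost everywhere
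\[
r\,\|\hat u\|_{L^2_v}\lesssim(1+r)\tn{\hat w}+\|\hat F\|_{X^*}
+\|\cF_xg_0(\xi)\|_{L^2_v}+\|\cF_xg(T)(\xi)\|_{L^2_v},
\]
where $\cF_x$ is the Fourier transform in $x$ alone. Multiply by
$\omega=|\xi|/(\la\xi\ra r)$, and note that
\[
(1+r)\,\omega\le\frac{1+|\xi|}{\la\xi\ra}\le\sqrt2,\qquad
\int_\RR\omega^2\,d\tau=\frac{2|\xi|}{\la\xi\ra^2}\le1 .
\]
Taking $L^2$ norms in $(\tau,\xi)$, we obtain from Plancherel's theorem
\[
\|\la D_x\ra^{-1}\nabla_xu\|_{L^2_T\cH}\lesssim
\|w\|_{L^2_T\cX}+\|F\|_{L^2_T\cX^*}+\|g_0\|_\cH+\|g(T)\|_\cH .
\]
We conclude by \eqref{eq:micro}.
\end{proof}

\begin{prop}\label{apriori}
Let $g_0\in\Bz$, and let $F$ be microscopic with $\cN_\infty(F)<\infty$. Then
\eqref{eq:lin} has a unique solution $g$ on $[0,\infty)$, and
\[
\cE_\infty(g)+\cD_\infty(g)\lesssim\|g_0\|_{\Bz}+\cN_\infty(F).
\]
\end{prop}

\begin{proof}
The hypotheses imply $g_0\in\cH$ and $F\in L^2(0,\infty;\cX^*)$. By
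uniqueness, the solutions given by Lemma \ref{linear} for different $T$ are
restrictions of one function $g$. The block $\Delta_qg$ solves \eqref{eq:lin}
with datum $\Delta_qg_0$ and microscopic source $\Delta_qF$. On its spectrum
$\la\xi\ra\sim2^q$, also when $q=-1$. Therefore Lemmas \ref{linear} and
\ref{macro} give
\begin{multline*}
\|\Delta_qg\|_{L^\infty_T\cH}+\|\Delta_q(\bI-\bP)g\|_{L^2_T\cX}
+2^{-q}\|\Delta_q\nabla_x(a,b,c)\|_{L^2_TL^2_x}\\
\lesssim\|\Delta_qg_0\|_\cH+\|\Delta_qF\|_{L^2_T\cX^*}.
\end{multline*}
Let $T\to\infty$, multiply by $2^{3q/2}$, and sum over $q$.
\end{proof}

\section{Global existence and uniqueness}\label{S5}

\subsection{Existence}

Write $Z=Z_\infty$. For $h\in Z$ the source $\Gamma(h,h)$ is microscopic. By
Lemma \ref{bilinear} and Proposition \ref{apriori}, we may define
$\Phi(h)\in Z$ as the solution of \eqref{eq:lin} with $F=\Gamma(h,h)$. The
difference $\Phi(h)-\Phi(\tilde h)$ has zero initial datum and the microscopic
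source
\[
\Gamma(h,h)-\Gamma(\tilde h,\tilde h)
=\Gamma(\tilde h,h-\tilde h)+\Gamma(h-\tilde h,h).
\]
The same two results thus provide a constant $C_1$ such that
\begin{align*}
\|\Phi(h)\|_Z&\le C_1\|g_0\|_{\Bz}+C_1\|h\|_Z^2,\\
\|\Phi(h)-\Phi(\tilde h)\|_Z&\le
C_1\big(\|h\|_Z+\|\tilde h\|_Z\big)\|h-\tilde h\|_Z .
\end{align*}
If $8C_1^2\varepsilon_0\le1$, then $\Phi$ maps the closed ball of radius
$2C_1\|g_0\|_{\Bz}$ into itself, with Lipschitz constant at most $1/2$. Its
fixed point $g$ is a global solution of \eqref{eq:g}, and it satisfies
\eqref{eq:main} with $C=2C_1$. By \eqref{eq:embed}, after decreasing
$\varepsilon_0$ we also have
\begin{equation}\label{eq:small}
C_0\|g\|_{L^\infty_tL^\infty_xL^2_v}\le\lambda_0/2 .
\end{equation}

\subsection{Uniqueness}

Denote the full collision term by
\[
\cC(g)=\Gamma(g,g)-\cL g=\Gamma(m+g,m+g).
\]
In the next lemma neither function has to solve an equation.

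\begin{lem}\label{gronwall}
Let $T<\infty$ and $g_1,g_2\in C([0,T];\cH)\cap L^2_T\cV$. Assume that
$C_0\|g_1\|_{L^\infty_TL^\infty_xL^2_v}\le\lambda_0/2$, that
$g_2\in L^2_TL^\infty_xX$, and that $h=g_2-g_1$ satisfies
\begin{equation}\label{eq:compare}
\|h(t)\|_\cH^2\le2\int_0^t\big(\cC(g_2)-\cC(g_1),h\big)_{x,v}\,ds
\qquad(0\le t\le T).
\end{equation}
Then $h=0$.
\end{lem}

\begin{proof}
We have $\cC(g_2)-\cC(g_1)=-\cL h+\Gamma(g_1,h)+\Gamma(h,g_2)$. By
\eqref{eq:garding}, \eqref{eq:tri} and Young's inequality, the integrand in
\eqref{eq:compare} is at most
\[
-\frac{\lambda_0}2\|h\|_\cX^2+C\|h\|_\cH^2
+C_0\|g_2\|_{L^\infty_xX}\|h\|_\cH\|h\|_\cX
\le C'\big(1+\|g_2\|_{L^\infty_xX}^2\big)\|h\|_\cH^2 .
\]
The coefficient on the right is integrable on $[0,T]$, so Gronwall's lemma
applies.
\end{proof}

Let $\tilde g$ be any solution of \eqref{eq:g} on $[0,T]$ with datum $g_0$.
Lemma \ref{chain}, applied to $\tilde g-g$ with $M$ the identity, gives
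\eqref{eq:compare} for $g_1=g$ and $g_2=\tilde g$. In view of
\eqref{eq:small}, Lemma \ref{gronwall} shows that $\tilde g=g$.

\section{Non-negativity of solutions}\label{S6}

We write $u_\pm=\max\{\pm u,0\}$. The next lemma expresses the positivity of
the gain term.

\begin{lem}\label{sign}
If $u\in V$, then $u_\pm\in V$ and $(\Gamma(u_+,u_+),u_-)_v\ge0$.
\end{lem}

\begin{proof}
The first claim holds because $s\mapsto s_\pm$ is $1$-Lipschitz and vanishes
at $0$. Choose $u_n\in C_c^\infty$ with $u_n\to u$ in $V$ and almost
everywhere. Choose also smooth $1$-Lipschitz functions $\beta_n\ge0$ that
vanish on $(-\infty,0]$ and converge uniformly to $s\mapsto s_+$. The
functions $p_n^\pm=\beta_n(\pm u_n)\in C_c^\infty$ converge to $u_\pm$ almost
everywhere, and
\[
|p_n^\pm|\le|u_n|,\qquad |p_n^\pm(v')-p_n^\pm(v)|\le|u_n(v')-u_n(v)| .
\]
Dominated convergence, in the form with dominating functions that converge in
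$L^1$, gives $p_n^\pm\to u_\pm$ in $V$.

Wherever $p_n^-(v)>0$ we have $p_n^+(v)=0$. At such points the loss term
vanishes, so $\Gamma(p_n^+,p_n^+)(v)\ge0$. Hence
$(\Gamma(p_n^+,p_n^+),p_n^-)_v\ge0$, and we pass to the limit by
\eqref{eq:tri}.
\end{proof}

Assume now that $m+g_0\ge0$, and let $g$ be the solution constructed in
Section \ref{S5}. Fix $T<\infty$ and put
\[
h=\min\{m+g,0\},\qquad \bar g=g-h=\max\{g,-m\}.
\]
By Lemma \ref{chain}, both functions belong to $C([0,T];\cH)\cap L^2_T\cV$,
and $h(0)=0$. Since $m+\bar g=(m+g)_+$ and $h=-(m+g)_-$, Lemma \ref{sign}
gives $(\cC(\bar g),h)_v\le0$ for almost every $(x,t)$. Hence, by
\eqref{eq:chain},
\[
\|h(t)\|_\cH^2=2\int_0^t(\cC(g),h)_{x,v}\,ds
\le2\int_0^t\big(\cC(g)-\cC(\bar g),h\big)_{x,v}\,ds .
\]
Because $|\bar g|\le|g|$, the bound \eqref{eq:small} holds for $\bar g$ as
well. Lemma \ref{gronwall} with $g_1=\bar g$ and $g_2=g$ yields $h=0$, that
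is, $\mu+mg\ge0$. This completes the proof of Theorem \ref{main}.

\section{Appendix}

\subsection{Proof of Lemma \ref{density}}\label{A1}

Let $g\in X$ and $h_n=(1-\chi(v/n))g$. Then $h_n\to0$ pointwise,
$|h_n|\le|g|$, and
\[
|h_n'-h_n|\le|g'-g|+C\min\{1,|v'-v|\}\,|g| ,
\]
with $C$ independent of $n$. Since $|v'-v|\le|v-v_*|\theta$, we have
$\int b_0\min\{1,|v'-v|^2\}\,d\sigma\lesssim|v-v_*|^\nu$. As $\gamma+\nu>-3$,
it follows from \eqref{eq:norm} that
\[
\iiint B\mu_*\min\{1,|v'-v|^2\}\,g^2\,d\sigma dv_*dv
\lesssim\int\la v\ra^{\gamma+\nu}g^2\,dv\lesssim\tn g^2 .
\]
Thus $\tn{h_n}\lesssim\tn g$, and $\tn{h_n}\to0$ by dominated convergence. The
same assertions are obvious in $L^2_v$, so the first claim is proved.

It remains to approximate a compactly supported $g\in X$ in the norm of $V$.
For $|y|\le\epsilon\le1$ put $g_{\epsilon,y}(v)=g((v-y)/(1+\epsilon))$. The
collision rule commutes with translations and dilations. Moreover
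$\mu((1+\epsilon)v_*+y)\lesssim\mu(v_*)$, because
$|(1+\epsilon)v_*+y|\ge|v_*|$ when $|v_*|\ge1$. A change of variables
therefore gives $J_1(g_{\epsilon,y})\lesssim J_1(g)$.

Average $g_{\epsilon,y}$ in $y$ against a mollifier supported in
$\{|y|\le\epsilon\}$. The resulting functions are smooth, are supported in a
fixed ball, and converge to $g$ in $L^2_v$ as $\epsilon\to0$. By the convexity
of $J_1$ they are bounded in $V$, so they converge to $g$ weakly in $V$. This
suffices, since the weak and strong closures of the subspace $C_c^\infty$
coincide. \qed

\subsection{Proof of Lemma \ref{chain}}\label{A2}

Both maps $M$ satisfy $M0=0$ and $|Mu-M\tilde u|\le|u-\tilde u|$. We first
check that
\begin{equation}\label{eq:trunc}
\tn{Mu}\lesssim\tn u .
\end{equation}
Let $h=\min\{m+u,0\}$. Since $m'm'_*=mm_*$, we have
\[
m_*h=\min\{mm_*+m_*u,0\},\qquad m'_*h'=\min\{mm_*+m'_*u',0\}.
\]
Hence $|m'_*h'-m_*h|\le|m'_*u'-m_*u|$, which is the usual contraction property
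of a Dirichlet form. Together with $|h|\le|u|$ it gives
\[
m'_*|h'-h|\le m'_*|u'-u|+2|m'_*-m_*|\,|u| .
\]
Squaring, integrating and using \eqref{eq:sym}, we get
$J_1(h)\le2J_1(u)+8J_2(u)$. As $J_2(h)\le J_2(u)$, this proves
\eqref{eq:trunc}. Consequently,
\begin{equation}\label{eq:weak}
u_n\to u\ \text{in }L^2_T\cV\quad\Longrightarrow\quad
Mu_n\rightharpoonup Mu\ \text{weakly in }L^2_T\cV ,
\end{equation}
because $Mu_n$ is bounded in $L^2_T\cV$ and converges to $Mu$ in $L^2_T\cH$.

The functional $u\mapsto\|Mu\|_\cH^2$ is of class $C^1$ on $\cH$, with
gradient $2Mu$. So for $u\in C^1([0,T];\cV)$,
\begin{equation}\label{eq:chain0}
\|Mu(t)\|_\cH^2=\|Mu(0)\|_\cH^2+2\int_0^t(\partial_tu,Mu)_{x,v}\,ds .
\end{equation}
It is classical \cite[Chapter 1]{LM} that the space
$W=\{u\in L^2_T\cV:\partial_tu\in L^2_T\cV^*\}$ embeds continuously in
$C([0,T];\cH)$ and contains $C^1([0,T];\cV)$ as a dense subspace. By
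\eqref{eq:weak}, identity \eqref{eq:chain0} extends to all $u\in W$.

Let $R_n=\chi(v/n)\chi(D_x/n)$. By Lemma \ref{density}, these symmetric
operators are uniformly bounded and converge strongly to the identity on $\cH$
and on $\cV$. By duality and density, the same is true on $\cV^*$. They commute
with $\partial_t+v\cdot\nabla_x$, so $g_n=R_ng$ solves \eqref{eq:transport}
with datum $R_ng_0$ and source $R_nG$. Since
$v\cdot\nabla_xg_n\in L^2_T\cH$, we have $g_n\in W$ and $g_n(0)=R_ng_0$.
Moreover, as $m$ does not depend on $x$,
\[
2(v\cdot\nabla_xg_n,Mg_n)_{x,v}=\iint v\cdot\nabla_x(Mg_n)^2\,dxdv=0 .
\]
Thus \eqref{eq:chain0} gives \eqref{eq:chain} for $(g_n,R_ng_0,R_nG)$. The
same argument for $g_n-g_k$, with $M$ the identity, gives
\[
\sup_{[0,T]}\|g_n-g_k\|_\cH^2\le\|(R_n-R_k)g_0\|_\cH^2
+2\|(R_n-R_k)G\|_{L^2_T\cV^*}\|g_n-g_k\|_{L^2_T\cV},
\]
and the right-hand side tends to zero as $n,k\to\infty$. Hence $g_n\to g$ in
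$C([0,T];\cH)$ as well as in $L^2_T\cV$, and $g(0)=g_0$. Letting $n\to\infty$
and using \eqref{eq:weak}, we obtain \eqref{eq:chain}. \qed

\begin{thebibliography}{99}

\bibitem{AAMN}
D.~Albritton, S.~Armstrong, J.-C.~Mourrat, M.~Novack,
Variational methods for the kinetic Fokker-Planck equation,
Anal. PDE 17 (2024), 1953--2010.

\bibitem{AMUXY2}
R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu, T.~Yang,
The Boltzmann equation without angular cutoff in the whole space: I, Global
existence for soft potential, J. Funct. Anal. 262 (2012), 915--1010;
arXiv:1007.0304.

\bibitem{AMUXYII}
R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu, T.~Yang,
The Boltzmann equation without angular cutoff in the whole space: II, Global
existence for hard potential, Anal. Appl. 9 (2011), 113--134.

\bibitem{AMUXYq}
R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu, T.~Yang,
The Boltzmann equation without angular cutoff in the whole space: qualitative
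properties of solutions, Arch. Ration. Mech. Anal. 202 (2011), 599--661.

\bibitem{AMUXY3}
R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu, T.~Yang,
Local existence with mild regularity for the Boltzmann equation,
Kinet. Relat. Models 6 (2013), 1011--1041.

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin, R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{CC}
C.~Cao, K.~Carrapatoso,
Hydrodynamic limit for the non-cutoff Boltzmann equation, arXiv:2304.06362.

\bibitem{CL}
J.-Y.~Chemin, N.~Lerner,
Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes,
J. Differential Equations 121 (1995), 314--328.

\bibitem{CNY}
K.~Chen, Q.-H.~Nguyen, T.~Yang,
Scaling-critical theory for the Boltzmann and Landau equations,
arXiv:2509.14845.

\bibitem{DS}
D.~Deng, S.~Sakamoto,
Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff
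Boltzmann equation, arXiv:2602.15601.

\bibitem{DLSS}
R.~Duan, S.~Liu, S.~Sakamoto, R.~M.~Strain,
Global mild solutions of the Landau and non-cutoff Boltzmann equations,
Comm. Pure Appl. Math. 74 (2021), 932--1020.

\bibitem{DLX}
R.~Duan, S.~Liu, J.~Xu,
Global well-posedness in spatially critical Besov space for the Boltzmann
equation, Arch. Ration. Mech. Anal. 220 (2016), 711--745.

\bibitem{DSU}
R.~Duan, S.~Sakamoto, Y.~Ueda,
An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in
$\RR^3$, arXiv:2209.10815.

\bibitem{GLPS}
F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis,
Regularity of the moments of the solution of a transport equation,
J. Funct. Anal. 76 (1988), 110--125.

\bibitem{GS}
P.~T.~Gressman, R.~M.~Strain,
Global classical solutions of the Boltzmann equation without angular cut-off,
J. Amer. Math. Soc. 24 (2011), 771--847.

\bibitem{G}
Y.~Guo, The Boltzmann equation in the whole space,
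Indiana Univ. Math. J. 53 (2004), 1081--1094.

\bibitem{K}
S.~Kawashima, The Boltzmann equation and thirteen moments,
Japan J. Appl. Math. 7 (1990), 301--320.

\bibitem{LM}
J.-L.~Lions, E.~Magenes,
\emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I,
Springer, 1972.

\bibitem{LYY}
T.-P.~Liu, T.~Yang, S.-H.~Yu, Energy method for Boltzmann equation,
Physica D 188 (2004), 178--192.

\bibitem{MS}
Y.~Morimoto, S.~Sakamoto,
Global solutions in the critical Besov space for the non-cutoff Boltzmann
equation, J. Differential Equations 261 (2016), 4073--4134; arXiv:1512.00585.

\bibitem{OW}
Z.~Ouyang, L.~Wu,
Global well-posedness of Landau equation in bounded domains, arXiv:2610.40517.

\bibitem{U}
S.~Ukai, On the existence of global solutions of mixed problem for non-linear
Boltzmann equation, Proc. Japan Acad. 50 (1974), 179--184.

\end{thebibliography}

\end{document}
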